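\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newenvironment{proof}{{\bf Proof}:}{\vskip 5mm}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{problem}[proposition]{Problem}
\newtheorem{construction}[proposition]{Construction}

\newcommand{\sr}{\rightarrow}
\newcommand{\nat}{{\bf N}}
\newcommand{\wt}{\widetilde}
\newcommand{\RR}{{\bf RR}}
\newcommand{\LM}{{\bf LM}}
\newcommand{\sct}[2]{\langle #1,#2\rangle}

\begin{document}
\parskip = 2mm
\begin{center}
{\bf\Large A direct computation of the C-system of a module over a $Jf$-relative monad\footnote{\em 2020 Mathematics Subject Classification: 18C50, 18C10, 03B38.}}

\vspace{3mm}

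{\large\bf Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Let $Jf$ be the inclusion of the standard finite sets into sets. To a relative monad $\RR$ on $Jf$ and a left $\RR$-module $\LM$, Voevodsky associated a C-system $C(\RR,\LM)$, and he computed its B-sets and the operations on them. We give a short self-contained proof of this result. The axioms of a C-system and the formulas for the operations are both obtained from one identity, which says that a lifted substitution leaves the additional entries of a list unchanged.
\end{abstract}

\tableofcontents

\subsection{Introduction}

To interpret a dependent type theory one first has to turn its syntax into an algebraic object. In Voevodsky's programme this object is a C-system, or a contextual category in the terminology of Cartmell \cite{Cartmell}. One forms a C-system of raw contexts and substitutions and then passes to a sub-quotient. Sub-quotients are described in \cite{Csub} through two sets, called the B-sets, and the operations on them. These sets and operations therefore have to be known explicitly for the raw C-system.

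They are determined in \cite{V}. Raw terms form a $Jf$-relative monad $\RR$ and raw types form a left module $\LM$ over it. For every such pair Voevodsky constructs a C-system $C(\RR,\LM)$, finds its B-sets \cite[Construction 6.8]{V}, and computes the operations $T$, $\wt T$, $S$, $\wt S$ and $\delta$ \cite[Theorem 6.10]{V}. We prove all three statements for the same C-system and for arbitrary $\RR$ and $\LM$.

The proof in \cite{V} has three stages. A C-system $C(\RR)$ is obtained by going from relative monads to Lawvere theories \cite{LandJf} and from those to C-systems \cite{LandC}. Its operations are then computed in coordinates. Finally, $C(\RR,\LM)$ is defined as a presheaf extension of $C(\RR)$, and the computations are transferred to it by means of a fully faithful homomorphism. This takes more than twenty lemmas, together with a pull-back criterion from \cite{Csub} and a criterion for homomorphisms from \cite{Cuniv}. The construction is presented along the same lines in \cite[Section 1.2]{AENR}. We know of no other written proof of the whole statement.

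Our proof has no intermediate C-system and uses no Lawvere theories, homomorphisms or pull-back arguments. Substitutions are lists of terms. Let $f^{+i}$ be the substitution $f$ lifted past $i$ new variables. Instead of computing with the entries of $f^{+i}$, we record what it does to an arbitrary list cut into two blocks:
$$(a,u)\circ f^{+i}=(a\circ f,u).$$
For $i=1$ this identity gives the composition law of the $q$-morphisms, the laws of the operation $s$, and the base change of sections. When $(a,u)$ is the list of all variables it gives the explicit forms of weakening and substitution. The four operations $T$, $\wt T$, $S$ and $\wt S$ are then read off from a single formula for base change along an arbitrary morphism.

The ingredients have earlier sources. For monads on sets, the direct definition of the C-system by lists and the description of its sections are in Voevodsky's preprint \cite[Section 3]{V14}. There the verification of the axioms is omitted and the operations are listed without proof. The case $i=1$ of the identity above is the rule for composing a lift with an extended substitution in the calculus of Curien, Hardin and L\'evy \cite{CHL}. It is also a standard consequence of context comprehension in categories with families \cite{Dybjer,CCD}. Recovering a substitution from its effect on the list of variables is the argument of the Yoneda lemma. Our contribution is to reduce the whole theorem to this identity.

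The existence of the C-system could also be deduced from the general theory, by combining unityped categories with families \cite[Section 3]{CCD} with the contextual core of a category with attributes \cite[Section 4]{KL}. That route needs the comparisons between these structures, and it leaves the operations still to be computed.

Section \ref{Csys} contains only definitions. In Section \ref{lists} we prove the identity and apply it to weakening and substitution. In Section \ref{main} we construct $C(\RR,\LM)$ and prove the main result, Theorem \ref{th}. The proofs use no result from the literature, and no step depends on excluded middle or choice. As in \cite{V}, morphisms are composed from left to right: $f\circ g$ means $f$ followed by $g$.

\subsection{Some recollections on C-systems}
\label{Csys}

The following combines \cite[Definitions 2.1 and 2.3]{Csub}.

\begin{definition}\rm\label{defC}
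A {\em C-system} is a category, with a set of objects $Ob$ and a set of morphisms, that carries the following data:
\begin{itemize}
\item an object $pt$, functions $l:Ob\sr\nat$ and $ft:Ob\sr Ob$, and morphisms $p_Y:Y\sr ft(Y)$;
\item for $l(Y)>0$ and $f:X\sr ft(Y)$, an object $f^*(Y)$ and a morphism $q(f,Y):f^*(Y)\sr Y$;
\item for $l(Y)>0$ and $h:X\sr Y$, a morphism $s_h:X\sr (h\circ p_Y)^*(Y)$.
\end{itemize}
With $Y$, $f$ and $h$ as above, the axioms are:
\begin{enumerate}
\item[(C1)] $pt$ is final and is the only object of length $0$, $ft(pt)=pt$, and $l(ft(Y))=l(Y)-1$;
\item[(C2)] $l(f^*(Y))>0$, $ft(f^*(Y))=X$ and $q(f,Y)\circ p_Y=p_{f^*(Y)}\circ f$;
\item[(C3)] $Id_{ft(Y)}^*(Y)=Y$ and $q(Id_{ft(Y)},Y)=Id_Y$;
\item[(C4)] $g^*(f^*(Y))=(g\circ f)^*(Y)$ and $q(g,f^*(Y))\circ q(f,Y)=q(g\circ f,Y)$ for $g:W\sr X$;
\item[(C5)] $s_h\circ p_{(h\circ p_Y)^*(Y)}=Id_X$ and $s_h\circ q(h\circ p_Y,Y)=h$;
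\item[(C6)] $s_e=s_{e\circ q(f,Y)}$ for $e:W\sr f^*(Y)$.
\end{enumerate}
\end{definition}

A {\em section} is a morphism $t:ft(Z)\sr Z$ with $l(Z)>0$ and $t\circ p_Z=Id_{ft(Z)}$. We put $\partial(t)=Z$ and write $\wt{Ob}$ for the set of sections. The {\em B-sets} are $Ob$ and $\wt{Ob}$.

Write $Z>Y$ if $Y=ft^i(Z)$ for some $i$ with $0<i\le l(Z)$. Base change along $f:X\sr Y$ extends to all such $Z$ by recursion. One starts from $f^*(Y)=X$, $q(f,Y)=f$ and puts
\begin{equation}\label{rec}
f^*(Z)=g^*(Z),\qquad q(f,Z)=q(g,Z),\qquad\mbox{where } g=q(f,ft(Z)).
\end{equation}
If $t$ is a section with $\partial(t)=Z>Y$, then $f^*(t)$ is the unique section with codomain $f^*(Z)$ for which
\begin{equation}\label{secdef}
f^*(t)\circ q(f,Z)=q(f,ft(Z))\circ t.
\end{equation}
For our C-system its existence and uniqueness will come out of the computation.

\begin{definition}\rm\label{defops}
For objects $Y,Z$ and sections $t,t'$ one sets (\cite[Section 3]{Csub}, \cite[Definition 5.11]{V})
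$$
\begin{array}{ll}
T(Y,Z)=p_Y^*(Z)&\mbox{if $l(Y)>0$ and $Z>ft(Y)$},\\[1mm]
\wt T(Y,t)=p_Y^*(t)&\mbox{if $l(Y)>0$ and $\partial(t)>ft(Y)$},\\[1mm]
S(t,Z)=t^*(Z)&\mbox{if $Z>\partial(t)$},\\[1mm]
\wt S(t,t')=t^*(t')&\mbox{if $\partial(t')>\partial(t)$},\\[1mm]
\delta(Y)=s_{Id_Y}&\mbox{if $l(Y)>0$}.
\end{array}
$$
\end{definition}

\subsection{Two computations with $Jf$-relative monads}
\label{lists}

The functor $Jf$ sends $n$ to $\{0,\dots,n-1\}$. A function from $Jf(n)$ to a set $A$ is thus a list $f=(f_0,\dots,f_{n-1})\in A^n$. In terms of lists, the definitions of a relative monad \cite{ACU} and of a left module \cite{Ahrens} read as follows.

\begin{definition}\rm\label{defR}
A {\em $Jf$-relative monad} $\RR$ consists of sets $RR(n)$ for $n\in\nat$, lists $1_n=(x_0^n,\dots,x_{n-1}^n)\in RR(n)^n$, and for each $f\in RR(m)^n$ a function $E\mapsto f\cdot E$ from $RR(n)$ to $RR(m)$. For $a\in RR(k)^m$ put
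$$a\circ f=(a\cdot f_0,\dots,a\cdot f_{n-1})\in RR(k)^n.$$
The axioms are
\begin{equation}\label{action}
1_n\cdot E=E,\qquad a\cdot(f\cdot E)=(a\circ f)\cdot E,
\end{equation}
\begin{equation}\label{var}
f\cdot x_i^n=f_i.
\end{equation}
A {\em left module} $\LM$ over $\RR$ consists of sets $LM(n)$ and, for each $f\in RR(m)^n$, a function $E\mapsto f\cdot E$ from $LM(n)$ to $LM(m)$, such that (\ref{action}) holds.
\end{definition}

In \cite{V} the list $1_n$ is called $\eta(n)$ and the action of $f$ on $RR(n)$ is called $\rho(f)$. An element of $RR(n)$ or of $LM(n)$ will be called an {\em expression in $n$ variables}. Expressions and lists are always taken together with their number of variables.

Applied to each entry, (\ref{action}) shows that $1_m\circ f=f$ and that $\circ$ is associative, while (\ref{var}) shows that $f\circ 1_n=f$. We write $(f,g)$ for the concatenation of lists and treat an element as a list of length one. By definition, $a\circ(f,g)=(a\circ f,a\circ g)$.

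Let $\pi_m\in RR(m+1)^m$ be the list $1_{m+1}$ without its last entry. The {\em lift} of $f\in RR(m)^n$ is
$$f^+=(\pi_m\circ f,\;x_m^{m+1})\in RR(m+1)^{n+1}.$$
Put $f^{+0}=f$ and $f^{+(i+1)}=(f^{+i})^+$. In \cite{V} the list $f^{+i}$ is called $qq^i(f)$.

\begin{lemma}\label{key}
For $f\in RR(m)^n$, $a\in RR(k)^m$, $r\in RR(k)$ and $u\in RR(k)^i$ one has
$$(a,r)\circ\pi_m=a,\qquad (a,u)\circ f^{+i}=(a\circ f,u).$$
\end{lemma}
\begin{proof}
The first equality is (\ref{var}). It gives
$$(a,r)\circ f^+=\big((a,r)\circ\pi_m\circ f,\;(a,r)\cdot x_m^{m+1}\big)=(a\circ f,r).$$
The second equality is trivial for $i=0$. The inductive step is the last display applied to $f^{+i}$:
$$(a,u,r)\circ(f^{+i})^+=((a,u)\circ f^{+i},r)=(a\circ f,u,r).$$
\end{proof}

For a list $f$ of length $d$ and an expression $E$ in $n\ge d$ variables, put
$$f[E]=f^{+(n-d)}\cdot E.$$
The theorem is stated in terms of two explicit operations on such an $E$. {\em Weakening}, for $m\le n$, is
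$$\partial^m_n(E)=(x_0^{n+1},\dots,x_{m-1}^{n+1},x_{m+1}^{n+1},\dots,x_n^{n+1})\cdot E.$$
{\em Substitution} of $r\in RR(m)$, for $m<n$, is
$$\theta_{m,n}(r,E)=(x_0^{n-1},\dots,x_{m-1}^{n-1},\iota(r),x_m^{n-1},\dots,x_{n-2}^{n-1})\cdot E,$$
where $\iota(r)=(x_0^{n-1},\dots,x_{m-1}^{n-1})\cdot r$.

\begin{lemma}\label{explicit}
In these ranges one has $\pi_m[E]=\partial^m_n(E)$ and $(1_m,r)[E]=\theta_{m,n}(r,E)$.
\end{lemma}
\begin{proof}
Cut $1_{n+1}$ as $(a,x_m^{n+1},u)$ with $a$ of length $m$. By Lemma \ref{key},
$$\pi_m^{+(n-m)}=(a,x_m^{n+1},u)\circ\pi_m^{+(n-m)}=(a,u).$$
Now cut $1_{n-1}$ as $(a,u)$ with $a$ of length $m$. By the same lemma,
$$(1_m,r)^{+(n-m-1)}=(a,u)\circ(1_m,r)^{+(n-m-1)}=(a,a\cdot r,u).$$
The right-hand sides are the lists that define $\partial^m_n$ and $\theta_{m,n}(r,-)$.
\end{proof}

\subsection{The C-system $C(\RR,\LM)$ and its operations}
\label{main}

Fix a $Jf$-relative monad $\RR$ and a left module $\LM$ over it, and let
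$$Ob_n=LM(0)\times\dots\times LM(n-1).$$

\begin{problem}
To construct a C-system $C(\RR,\LM)$ whose objects of length $n$ are the elements of $Ob_n$.
\end{problem}
\begin{construction}\rm\label{constrC}
Put $Ob=\coprod_n Ob_n$. We write an object $(n,\Gamma)$ simply as $\Gamma$, with $l(\Gamma)=n$. A morphism $\Gamma\sr\Delta$ is a triple $(\Gamma,\Delta,f)$ with $f\in RR(l(\Gamma))^{l(\Delta)}$, and we denote it by $f$. The operation $\circ$ and the lists $1_n$ make this a category.

Let $pt$ be the empty sequence, with $ft(pt)=pt$ and $p_{pt}=Id_{pt}$. An object of positive length has the form $Y=(\Delta,E)$ with $\Delta\in Ob_n$ and $E\in LM(n)$. Put $ft(Y)=\Delta$ and $p_Y=\pi_n$. Let $l(\Gamma)=m$. A morphism $h:\Gamma\sr Y$ is uniquely of the form $(f,r)$ with $f:\Gamma\sr\Delta$ and $r\in RR(m)$, and $h\circ p_Y=f$ by Lemma \ref{key}. For $f:\Gamma\sr\Delta$ and $r\in RR(m)$ define
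\begin{equation}\label{structure}
f^*(Y)=(\Gamma,f\cdot E),\qquad q(f,Y)=f^+,\qquad s_{(f,r)}=(1_m,r):\Gamma\sr f^*(Y).
\end{equation}

The object $pt$ is final because $RR(m)^0$ has one element. The assertions about $l$ and $ft$ in (C1) and (C2) hold by definition. The equalities of objects in (C3) and (C4) are the module axioms (\ref{action}). It follows that in each remaining equality the two sides have the same domain and the same codomain, so only their lists need to be compared. For $g\in RR(k)^m$, the definition of the lift and Lemma \ref{key} give
$$
\begin{array}{ll}
\mbox{(C2)}& f^+\circ\pi_n=(\pi_m\circ f,x_m^{m+1})\circ\pi_n=\pi_m\circ f,\\[1mm]
\mbox{(C3)}& 1_n^+=(\pi_n,x_n^{n+1})=1_{n+1},\\[1mm]
\mbox{(C4)}& g^+\circ f^+=(\pi_k\circ g,x_k^{k+1})\circ f^+=(\pi_k\circ g\circ f,x_k^{k+1})=(g\circ f)^+,\\[1mm]
\mbox{(C5)}& (1_m,r)\circ\pi_m=1_m,\qquad (1_m,r)\circ f^+=(f,r).
\end{array}
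$$
For (C6) write $e=(g,v)$ with $v\in RR(k)$. Then $e\circ f^+=(g\circ f,v)$, so both sides of (C6) are $(1_k,v)$. All the axioms are verified.
\end{construction}

\begin{remark}\rm\label{same}
This is the C-system $C(\RR)[\LM]$ of \cite{V}, up to the way in which a morphism is encoded as a tuple. The objects, the morphisms and their composition, $l$, $ft$, $p$ and $f^*$ are given there by the same formulas; see \cite[Sections 5 and 6]{V}. The list $q$ of $q(f,Y)$ is defined there by the conditions
$$q\circ\pi_n=\pi_m\circ f,\qquad q\circ(x_n^{n+1})=(x_m^{m+1}).$$
By (\ref{var}) they prescribe the first $n$ entries and the last entry of $q$, and they say that $q=f^+$. Finally, the operation $s$ is forced by (C5). Indeed, if $s_{(f,r)}=(a,v)$, then by Lemma \ref{key} this axiom reads $a=1_m$ and $(a\circ f,v)=(f,r)$.
\end{remark}

\begin{problem}
To identify the set $\wt{Ob}$ of $C(\RR,\LM)$ with $\coprod_n Ob_{n+1}\times RR(n)$.
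\end{problem}
\begin{construction}\rm\label{constrB}
Let $\Gamma\in Ob_{n+1}$. Since $(f,r)\circ\pi_n=f$, a morphism $(f,r):ft(\Gamma)\sr\Gamma$ is a section exactly when $f=1_n$. So every section is of the form
$$\sct{\Gamma}{r}=\big((1_n,r):ft(\Gamma)\sr\Gamma\big)$$
for unique $n$, $\Gamma\in Ob_{n+1}$ and $r\in RR(n)$. The required bijection is $\sct{\Gamma}{r}\mapsto(n,(\Gamma,r))$. It is the one called $mb_{\RR,\LM}$ in \cite{V}.
\end{construction}

Base change along $f:\Gamma\sr\Delta$ follows one rule on both B-sets: the initial segment $\Delta$ is replaced by $\Gamma$, and every later expression $E$ is replaced by $f[E]$.

\begin{lemma}\label{base}
Let $f:\Gamma\sr\Delta$ be a morphism, let $d=l(\Delta)$, and let $Z=(\Delta,E_d,\dots,E_{n-1})$ be an object of length $n\ge d$. Then one has:
\begin{enumerate}
\item $f^*(Z)=(\Gamma,f[E_d],\dots,f[E_{n-1}])$ and $q(f,Z)=f^{+(n-d)}$;
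\item if $n>d$ and $s\in RR(n-1)$, then $f^*(\sct{Z}{s})=\sct{f^*(Z)}{f[s]}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $n=d$ the first assertion is the start of the recursion (\ref{rec}). Let $n>d$ and assume it for $ft(Z)$, so that $g=q(f,ft(Z))=f^{+(n-1-d)}$. By (\ref{rec}) and (\ref{structure}), the object $f^*(Z)$ is $f^*(ft(Z))$ followed by $g\cdot E_{n-1}=f[E_{n-1}]$, and $q(f,Z)=g^+$. This proves the first assertion by induction.

For the second, take $t=\sct{Z}{s}$ in (\ref{secdef}) and try an arbitrary section $\sct{f^*(Z)}{v}$ in place of $f^*(t)$. Omitting the indices of the identity lists, the two sides are
$$(1,v)\circ g^+=(g,v)\qquad\mbox{and}\qquad g\circ(1,s)=(g,g\cdot s).$$
They agree if and only if $v=g\cdot s=f[s]$.
\end{proof}

\begin{theorem}\label{th}
The B-sets of $C(\RR,\LM)$ are $\coprod_n Ob_n$ and, through Construction \ref{constrB}, $\coprod_n Ob_{n+1}\times RR(n)$. The object $pt$ is the empty sequence, $ft$ deletes the last entry, and $\partial(\sct{\Gamma}{r})=\Gamma$. For objects $\Gamma=(T_0,T_1,\dots)$ and $\Gamma'=(T'_0,T'_1,\dots)$, the other operations are as follows.
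\begin{enumerate}
\item Let $l(\Gamma)=m$ and $l(\Gamma')=n$. Then $T(\Gamma,\Gamma')$ is defined exactly when $0<m\le n$ and $T_i=T'_i$ for $i<m-1$, and
$$T(\Gamma,\Gamma')=(T_0,\dots,T_{m-1},\partial^{m-1}_{m-1}(T'_{m-1}),\dots,\partial^{m-1}_{n-1}(T'_{n-1})).$$
\item Let $l(\Gamma)=m$, $l(\Gamma')=n+1$ and $s\in RR(n)$. Then $\wt T(\Gamma,\sct{\Gamma'}{s})$ is defined exactly when $0<m\le n+1$ and $T_i=T'_i$ for $i<m-1$, and
$$\wt T(\Gamma,\sct{\Gamma'}{s})=\sct{T(\Gamma,\Gamma')}{\partial^{m-1}_n(s)}.$$
\item Let $l(\Gamma)=m+1$, $r\in RR(m)$ and $l(\Gamma')=n$. Then $S(\sct{\Gamma}{r},\Gamma')$ is defined exactly when $n>m+1$ and $T_i=T'_i$ for $i\le m$, and
$$S(\sct{\Gamma}{r},\Gamma')=(T_0,\dots,T_{m-1},\theta_{m,m+1}(r,T'_{m+1}),\dots,\theta_{m,n-1}(r,T'_{n-1})).$$
\item Let $l(\Gamma)=m+1$, $r\in RR(m)$, $l(\Gamma')=n+1$ and $s\in RR(n)$. Then $\wt S(\sct{\Gamma}{r},\sct{\Gamma'}{s})$ is defined exactly when $n>m$ and $T_i=T'_i$ for $i\le m$, and
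$$\wt S(\sct{\Gamma}{r},\sct{\Gamma'}{s})=\sct{S(\sct{\Gamma}{r},\Gamma')}{\theta_{m,n}(r,s)}.$$
\item Let $l(\Gamma)=m$. Then $\delta(\Gamma)$ is defined exactly when $m>0$, and
$$\delta(\Gamma)=\sct{T(\Gamma,\Gamma)}{x^m_{m-1}}.$$
\end{enumerate}
\end{theorem}
\begin{proof}
The opening assertions are contained in Constructions \ref{constrC} and \ref{constrB}. The relation $Z>Y$ says that $Y$ is a proper initial segment of $Z$, so the domains in Definition \ref{defops} are the stated ones.

For parts 1 and 2, apply Lemma \ref{base} to $Z=\Gamma'$ and $f=p_\Gamma=\pi_{m-1}:\Gamma\sr ft(\Gamma)$. Here $d=m-1$, and Lemma \ref{explicit} gives $f[E]=\partial^{m-1}_j(E)$ for $E$ in $j\ge d$ variables.

For parts 3 and 4, apply Lemma \ref{base} to $Z=\Gamma'$ and $f=\sct{\Gamma}{r}=(1_m,r):ft(\Gamma)\sr\Gamma$. Here $d=m+1$, and Lemma \ref{explicit} gives $f[E]=\theta_{m,j}(r,E)$ for $E$ in $j\ge d$ variables.

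For part 5, note that $Id_\Gamma=(\pi_{m-1},x^m_{m-1})$. By (\ref{structure}), the section $s_{Id_\Gamma}$ has codomain $p_\Gamma^*(\Gamma)=T(\Gamma,\Gamma)$ and last entry $x^m_{m-1}$.
\end{proof}

\begin{remark}\rm
Writing objects as $(n,\Gamma)$ and sections as $(n,(\Gamma,r))$ turns parts 1--5 into \cite[Theorem 6.10]{V}. Part 2 of that statement gives $\Gamma'$ the length $n$. This is a misprint for $n+1$, which is the length used in its proof.
\end{remark}

\begin{remark}\rm
If every $LM(n)$ has one element, then an object is determined by its length and $C(\RR,\LM)$ is isomorphic to $C(\RR)$. The description of the operations of $C(\RR)$ in \cite[Theorem 5.12]{V} is therefore a special case of Theorem \ref{th}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ahrens} B.~Ahrens. Modules over relative monads for syntax and semantics. {\em Math. Structures Comput. Sci.}, 26(1):3--37, 2016.

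\bibitem{AENR} B.~Ahrens, J.~Emmenegger, P.~R.~North and E.~Rijke. Algebraic presentations of type dependency. {\em Log. Methods Comput. Sci.}, 21(1), Paper 14, 2025. arXiv:2111.09948.

\bibitem{ACU} T.~Altenkirch, J.~Chapman and T.~Uustalu. Monads need not be endofunctors. In {\em FoSSaCS 2010}, Lecture Notes in Comput. Sci. 6014, pages 297--311. Springer, 2010.

\bibitem{Cartmell} J.~Cartmell. Generalised algebraic theories and contextual categories. {\em Ann. Pure Appl. Logic}, 32(3):209--243, 1986.

\bibitem{CCD} S.~Castellan, P.~Clairambault and P.~Dybjer. Categories with families: unityped, simply typed, and dependently typed. arXiv:1904.00827, 2019.

\bibitem{CHL} P.-L.~Curien, T.~Hardin and J.-J.~L\'evy. Confluence properties of weak and strong calculi of explicit substitutions. {\em J. ACM}, 43(2):362--397, 1996.

\bibitem{Dybjer} P.~Dybjer. Internal type theory. In {\em Types for Proofs and Programs (Torino, 1995)}, Lecture Notes in Comput. Sci. 1158, pages 120--134. Springer, 1996.

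\bibitem{KL} K.~Kapulkin and P.~LeF.~Lumsdaine. The homotopy theory of type theories. arXiv:1610.00037, 2016.

\bibitem{V14} V.~Voevodsky. C-system of a module over a monad on sets. arXiv:1407.3394, 2014.

\bibitem{Csub} V.~Voevodsky. Subsystems and regular quotients of C-systems. arXiv:1406.7413, 2014.

\bibitem{Cuniv} V.~Voevodsky. A C-system defined by a universe category. {\em Theory Appl. Categ.}, 30(37):1181--1215, 2015.

\bibitem{LandC} V.~Voevodsky. Lawvere theories and C-systems. arXiv:1512.08104, 2015.

\bibitem{LandJf} V.~Voevodsky. Lawvere theories and $Jf$-relative monads. arXiv:1601.02158, 2016.

\bibitem{V} V.~Voevodsky. C-system of a module over a $Jf$-relative monad. arXiv:1602.00352. Statement numbers refer to the version of February 2016.

\end{thebibliography}

\end{document}
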